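# A proof of the crisis origin of extreme events in a slow-fast El Niño–Southern Oscillation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme events in the Jin–Timmermann model of the El Niño–Southern Oscillation have been attributed, on numerical evidence, to a crisis at which period-doubling and period-adding cascades meet. We prove that this scenario occurs in a regime of slow thermocline adjustment. There the return map converges to an explicit interval map with exponent $1/(2\cos 40^\circ)$, whose crisis point has a closed form. Before the crisis, the model has stable cycles of periods $2^n$, and bounded chaos with a physical measure coexists with recurrent extreme events. Period-adding cascades accumulate on the crisis from both sides. At a small distance $\Delta$ past it, the lifetime of bounded chaos is asymptotically exponential, with rate proportional to $\Delta^{1/2}$. Arbitrarily close to the crisis there are parameters at which every sequence of sufficiently long interevent intervals, counted in small oscillations, is realized. The proofs use no computer assistance.

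## I. Introduction

The eastern equatorial Pacific warms every few years during the El Niño phase of the El Niño–Southern Oscillation (ENSO). A few of these warmings are much stronger than the rest, and they recur irregularly. A basic question is whether deterministic ocean-atmosphere feedback can produce such events without external forcing.

Timmermann, Jin and Abshagen [1] found bursts of this kind in a three-variable recharge model. Roberts *et al.* [2] interpreted them as mixed-mode oscillations (MMOs), using singular limits and simulations. Guckenheimer *et al.* [3] found numerically that bounded chaos can coexist with an MMO attractor. Ray *et al.* [4] observed a sudden expansion of the chaotic attractor where a period-doubling (PD) cascade meets a period-adding (PA) cascade, a route known from neuron models [5]. They also fitted a log-normal law to the interevent intervals. To our knowledge, neither the chaos nor the crisis has been proved for this model at any parameter values.

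The closest rigorous work we know is by Chiba [6]. He obtained horseshoes in slow-fast systems with two Bogdanov–Takens folds, assuming that the slow drift does not vanish at the folds. In our case it does vanish, so orbits can follow the repelling branch as canards. Chaotic canards caused by oscillatory fast dynamics were described in Ref. [7]. Our limit map has the form familiar from Shilnikov's saddle focus [9], and the crisis exponent $1/2$ is the one predicted in Ref. [10].

Here we derive the return map from the ENSO equations and use it to prove the scenario of Ref. [4] and the coexistence seen in Ref. [3]. The results are asymptotic. Three parameters differ from those of Ref. [4], and all the others keep their values.

Section II introduces the model and the regime, and Sec. III gives the return map. Section IV establishes the crisis. Sections V and VI treat statistics and predictability, Sec. VII discusses timescales, and Sec. VIII concludes. The estimates behind the return map are in Appendices A–C.

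## II. ENSO model and its slow regime

The western thermocline depth $h_1$ and the western and eastern sea surface temperatures $T_1,T_2$ obey

$$
\begin{aligned}
\dot h_1&=-r\left[h_1+\tfrac{\kappa}{2}(T_2-T_1)\right],\\
\dot T_1&=-\alpha(T_1-T_r)-\epsilon\mu(T_2-T_1)^2,\\
\dot T_2&=-\alpha(T_2-T_r)+\zeta\mu(T_2-T_1)(T_2-T_{sub}),\\
T_{sub}&=T_r-\tfrac{T_r-T_{r0}}2\left[1-\tanh\tfrac{H+h_1+\kappa(T_2-T_1)-z_0}{h_*}\right].
\end{aligned}\tag{1}
$$

As in Ref. [4], $\alpha=1/180$ day$^{-1}$, $\mu=0.0026$ K$^{-1}$day$^{-1}$, $\zeta=1.3$, $\kappa=22$ m K$^{-1}$, $h_*=62$ m, $z_0=75$ m, $T_r=29.5^\circ$C and $T_{r0}=16^\circ$C. We tune the adjustment rate $r$ and the reference depth $H$. The zonal advection strength $\epsilon$ is the control parameter.

Following Ref. [2], put $S_0=h_*/\kappa$, $X=(T_1-T_2)/S_0$, $U=(T_r-T_1)/S_0$ and $z=(h_1+H-z_0)/h_*$. With time measured in units of $1/(\zeta\mu S_0)$,

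$$
\dot X=X(g-U),\qquad \dot U=-aU+\gamma X^2,\qquad \dot z=\delta Z,\tag{2}
$$

where

$$
g=G(X-z)-a-(1+\gamma)X,\qquad G(w)=c(1+\tanh w),\qquad Z=k-z+X/2 .
$$

Here $a\approx0.5832$, $c\approx2.3952$, $\gamma=\epsilon/\zeta$, $k=(H-z_0)/h_*$ and $\delta=r/(\zeta\mu S_0)$. All decimals in this paper are rounded values of explicit expressions. We work in the forward-invariant region $0<X\le2c$, $0\le U\le4\gamma c^2/a$. For $q=\ln X$, eliminating $U$ gives

$$
\ddot q+F\dot q+P=-G'(X-z)\,\dot z,\qquad F=a-Xg_X,\quad P=\gamma X^2-ag .\tag{3}
$$

The fast subsystem has a Bogdanov–Takens point $P=P_q=F=0$ at $\epsilon_*\approx0.022$. This point is an equilibrium of Eq. (1) when $H=H_*\approx118$ m. Let $\sigma>0$ be the damping $F$ at a nearby fold, and take $r\propto\nu\sigma^3$. Appendix A shows that, as $\sigma\to0$, the rescaled model converges smoothly to

$$
W''+W'=\tfrac12W^2-Y,\qquad Y'=\nu W-b,\tag{4}
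$$

where $b$ is an increasing affine function of $\epsilon$. For $b=0$ this is equivalent to Sprott's quadratic jerk equation, in which chaos was found numerically [8].

Appendix B selects a sequence $\nu_j\to0$ and a rescaled control parameter $m$, which is a negative multiple of $b$. Thus $(j,\sigma)$ fixes $r$ and $H$, while $m$ varies $\epsilon$ alone. We say that a statement holds *in the slow regime* if it holds for all sufficiently large $j$ and then all sufficiently small $\sigma$. The thresholds may depend on quantities fixed beforehand.

## III. Return map of the ENSO model

Define

$$
\lambda=\cos\frac{2\pi}9,\qquad \rho=\frac1{2\lambda}\approx0.653,\qquad \omega=\frac{\sqrt{\lambda^2+\lambda-1/4}}{\lambda}\approx1.371,
$$

$$
\phi(x)=x^\rho\left[\cos(\omega\ln x)-\frac\rho\omega\sin(\omega\ln x)\right].
$$

The zeros of $\phi$ on either side of $1$ are

$$
x_+=e^{\arctan(\omega/\rho)/\omega}\approx2.274,\qquad x_-=e^{-\pi/\omega}x_+\approx0.230 .
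$$

With $D=x_+-x_-$, set

$$
f_m(x)=\begin{cases}m+D\phi(x),&x>0,\\ m,&x<0.\end{cases}\tag{5}
$$

**Theorem 1.** *Equation (1) has a cross section $\Sigma$, with coordinates $(x,y)$, whose return map $\Pi$ behaves as follows when first $\sigma\to0$ and then $j\to\infty$.*

*(a) On compact sets of $(x,y,m)$ with $x>0$, $\Pi$ converges to $(f_m(x),0)$ with all derivatives. During such a return, $T_2$ stays within $O(r^{2/3})$ of its equilibrium value, which is about $19.8^\circ$C.*

*(b) On compact sets with $x<0$, $\Pi$ converges uniformly to $(m,0)$. During such a return, $T_2$ makes one large excursion, whose maximum tends to $T_r$.*

The proof is in Appendices B and C. We call returns of type (a) *small oscillations* and returns of type (b) *extreme events*.

We need a few properties of $f_m$. Differentiation gives

$$
\phi'(x)=-(\omega+\rho^2/\omega)\,x^{\rho-1}\sin(\omega\ln x).
$$

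So $\phi$ increases from its minimum $-e^{-\pi\rho/\omega}\approx-0.224$, at $x_0=e^{-\pi/\omega}\approx0.101$, to its maximum $\phi(1)=1$. On $[x_0,x_+]$ it is convex up to $x\approx0.265$ and concave afterwards. With $\Xi=\omega\cot(\omega\ln x)$, its Schwarzian derivative is

$$
-x^{-2}\left[\omega^2+\Xi^2+\tfrac12(\rho+\Xi)^2-\tfrac12\right]<0 .
$$

## IV. Origin of extreme events

The crisis occurs at

$$
m_c=x_- .
$$

At this value the critical orbit is $1\mapsto x_+\mapsto x_-\mapsto x_-$, so $f_{m_c}$ is a full unimodal map of $[x_-,x_+]$. The reinjection point $m$ lies on the same fixed point $x_-$. This coincidence makes the two cascades meet.

Let $p(m)$ be the continuation of this fixed point and $\hat p(m)$ its preimage continuing $x_+$. Write $I=[p,\hat p]$. At $m_c$ we have

$$
\Lambda=f'(p)\approx5.17,\qquad f'(\hat p)\approx-2.33,\qquad f(x_0)\approx-0.23,
$$

and $dp/dm=-1/(\Lambda-1)$. With $\Delta=m-m_c$, it follows that

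$$
f_m^2(1)-p=-c_1\Delta+O(\Delta^2),\qquad m-p=c_2\Delta+O(\Delta^2),\tag{6}
$$

where $c_1\approx1.09$ and $c_2\approx1.24$.

In the slow regime, $\Pi$ has a saddle $O$ near $(p,0)$. Let $\mathcal R$ be the part of $|y|\le1$ between the local stable manifold of $O$ and its preimage near $x=\hat p$. A *locked $1^n$ MMO* is an open set of orbits, containing a periodic one, all of which repeat forever one extreme event followed by $n$ small oscillations.

**Theorem 2.**

*(a) For each $m\in[1-D,m_c)$, in the slow regime, there is a trapping region free of extreme events. For every $n\ge0$, some such $m$ gives a stable cycle of $\Pi$ of period $2^n$.*

*(b) Every left neighborhood of $m_c$ contains an interval on which, in the slow regime, there is a locked MMO. For a subset of this interval of positive Lebesgue measure, there is also a physical Sinai–Ruelle–Bowen (SRB) measure whose orbits have no extreme events.*

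*(c) There are values $m_n<m_c$, with $m_c-m_n\asymp\Lambda^{-n}$, near which there is a locked $1^n$ MMO in the slow regime. Further cascades, each containing all large $n$, accumulate at every point of a sequence decreasing to $m_c$.*

*(d) For small $\Delta>0$, in the slow regime, almost every orbit leaves $\mathcal R$. A fraction of them, bounded below independently of $\Delta$, then undergoes an extreme event and is reinjected into $\mathcal R$.*

We use two published results. First, a full unimodal map with negative Schwarzian derivative, a quadratic critical point and a repelling boundary fixed point is topologically mixing and has an exact absolutely continuous invariant measure [11,14]. Second, if $B$ is sufficiently $C^2$-small on $[-3,3]^3$, the map $(x,y)\mapsto(x^2+A,0)+B(x,y,A)$ has a physical SRB measure for a positive-measure set of $A$ near $-2$ [12].

*Proof.* (a) The graph of $\phi$ lies above the two chords joining $(1,1)$ to $(x_\pm,0)$. On the right this follows from concavity. On the left it follows because $\phi$ is convex and then concave, with $\phi'(x_-)\approx2.53>1/(1-x_-)$.

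The same shape shows that $f_m$ has exactly one fixed point $p$ in $(x_-,1)$, with $f_m(x)>x$ on $(p,1)$. Comparison with the chords gives

$$
\hat p-p>D[1-\phi(p)]=f_m(1)-p .
$$

Hence a slightly shortened copy of $I$ is mapped into its own interior, and Theorem 1 gives a trapping rectangle.

The critical point is fixed at $m=1-D$, and the map is full at $m_c$. The intermediate value theorem for kneading sequences [11] gives superstable cycles of every period $2^n$ in between. Each persists for $\Pi$.

(c) Suppose that the orbit of $m$ under $f_m$ consists of $n$ positive points followed by a negative one. By Theorem 1, $\Pi^{n+1}$ maps a small rectangle around $(m,0)$ into its interior. Together with Brouwer's theorem, this gives a locked $1^n$ MMO.

Call a value $m'$ near $m_c$ a *return value* if, for some $l\ge0$, the function $f_m^l(m)-p(m)$ changes sign at $m'$, the intermediate iterates are positive, and $(f_{m'}^l)'(m')\ne0$. By Eq. (6), $m_c$ is a return value with $l=0$.

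Let $\psi$ be the inverse of $f_m$ on $[x_0,1]$. Convexity gives $f_m(x)<x$ on $[x_0,p)$, so $\psi^n(x_0)\uparrow p$. Near a return value, the equation $f_m^l(m)=\psi^n(x_0)$ therefore has solutions for all large $n$, and they can be chosen to tend to $m'$. Since $f_m(x_0)<0$, they give locked $1^{l+n+1}$ MMOs. For $m'=m_c$, Eq. (6) gives the rate $\Lambda^{-n}$.

It remains to find return values in $(m_c,m_c+\Delta_0)$ for any small $\Delta_0$. Choose $n$ so large that $\psi^n(\hat p)<m$ at the right endpoint. As $m\downarrow m_c$ the inequality is reversed, because $m-p\to0$. The analytic function $m-\psi^n(\hat p)$ thus changes sign, which gives a return value with $l=n+1$.

(b) Linearize at $p$, so that $f_m(\Psi_m(\xi))=\Psi_m(\Lambda_m\xi)$ with $\Psi_m(0)=p$ and $\Psi_m'(0)=1$. Write $\Psi=\Psi_{m_c}$. Let $J$ be an open interval of negative $\xi$ that $\Psi$ maps just to the right of $x_0$, where $f<0$.

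Preimages of $1$ are dense in $[x_-,x_+]$. We can therefore choose $\xi_0>0$ and an integer $i$ such that

$$
\Psi(\xi_0)=1,\qquad -(c_2/c_1)\Lambda^{-i}\xi_0\in J .
$$

We have $\Psi'(\xi_0)\neq0$, because $1$ is not periodic. For $x$ near $1$,

$$
f_m^{n+2}(x)=\Psi_m\!\left(\Lambda_m^n\left[\xi_1(m)+c_3(m)(x-1)^2+O(|x-1|^3)\right]\right),
$$

where $c_3\ne0$ and $\xi_1=-c_1\Delta+O(\Delta^2)$. So $f^{n+2}_m(1)=1$ at a parameter $\bar m_n=m_c-[\xi_0/c_1+o(1)]\Lambda^{-n}$.

As in the usual renormalization at a homoclinic tangency [13], rescale $x-1$ by a multiple of $\Lambda^{-n}$ and $m-\bar m_n$ by a multiple of $\Lambda^{-2n}$. The displayed family then converges in $C^2$ to $x\mapsto x^2+A$. Fix a large $n$. In the slow regime the rescaled $\Pi^{n+2}$ is $C^2$-close to $(x^2+A,0)$, so Ref. [12] gives the SRB measure. Its orbits remain in $x>0$.

Throughout this parameter window, Eq. (6) gives $\Lambda_m^{n-i}\Psi_m^{-1}(m)\in J$. The orbit of $m$ therefore reaches $x<0$, which gives the locked MMO.

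(d) This follows from Theorem 3 below, Theorem 1(b), and the inequalities $p<m<\hat p$. ∎

## V. Extreme events: Statistical properties

### A. Event heights

In the invariant region, $T_2=T_r-S_0(X+U)<T_r$. Theorem 1(b) shows that this bound is approached as $r\to0$. The peaks of small oscillations and of extreme events thus concentrate near $19.8^\circ$C and $29.5^\circ$C, respectively. Any fixed threshold between these values separates the two kinds of return.

### B. Lifetime of bounded chaos

Choose an initial point uniformly in $\mathcal R$, and let $N$ be the index of its first iterate outside $\mathcal R$. Let $d_*$ be the invariant density of $f_{m_c}$, and put

$$
C_*=d_*(1)\left[\frac{8c_1}{|f'(x_+)f''(1)|}\right]^{1/2}\approx0.89\,d_*(1)>0 .
$$

**Theorem 3.** *Given $\eta>0$, the following hold in the slow regime for each sufficiently small $\Delta>0$.*

*(a) For all $\xi\ge0$, $\;|\mathrm{Prob}(C_*\sqrt\Delta\,N>\xi)-e^{-\xi}|<\eta$.*

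*(b) For all large $n$,*

$$
e^{-(1+\eta)C_*\sqrt\Delta\,n}\le\mathrm{Prob}(N>n)\le e^{-(1-\eta)C_*\sqrt\Delta\,n}.
$$

*(c) With probability bounded below independently of $\Delta$, an extreme event follows within $O(\ln(1/\Delta))$ returns after the exit.*

*Proof.* We first treat $f_m$, using conditional densities as in Ref. [15]. Orbits leave $I$ through a gap around $1$. By Eq. (6), its length is $[C_*/d_*(1)+o(1)]\sqrt\Delta$. Each of the two remaining intervals is mapped diffeomorphically onto $I$.

Let $d_n$ be the density of the $n$th iterate conditioned on $N>n$, and let $e_n$ be its integral over the gap. Then

$$
\mathrm{Prob}(N>n)=\prod_{i<n}(1-e_i).
$$

The density $d_n$ is a positive combination of functions $|\varphi'|$, where $\varphi$ is an inverse branch of $f_m^n$ on $I$. Negative Schwarzian derivative makes $|\varphi'|^{-1/2}$ concave. Consequently

$$
|d_n'(x)|\le 2d_n(x)/\mathrm{dist}(x,\partial I).\tag{7}
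$$

In particular, $d_n$ is uniformly bounded near $1$, and $e_n\le C\sqrt\Delta$.

Next we show that no mass collects at the endpoints. The points within $\xi$ of $\hat p$ have a preimage near $1$ of length $O(\sqrt\xi)$, so they carry mass $O(\sqrt\xi)$. For small $\xi$, the mass $M_n(\xi)$ within $\xi$ of $p$ satisfies

$$
M_{n+1}(\xi)\le(1-C\sqrt\Delta)^{-1}\left[M_n(\xi/4)+C\sqrt\xi\right].
$$

By induction, $M_n(\xi)=O(\sqrt\xi)$ uniformly in $n$ and $\Delta$. Together with Eq. (7), this places all the $d_n$ in one compact subset of $L^1$.

Consider any limit of $d_n$ as $n\to\infty$ and $\Delta\to0$. For every $l$, it is the image of a member of this compact set under the $l$th power of the transfer operator of $f_{m_c}$. By exactness, these powers converge to $d_*$ uniformly on compact sets of densities. The limit is therefore $d_*$. By Eq. (7), the convergence is uniform near $1$ and $d_*(1)>0$. Hence $e_n/\sqrt\Delta\to C_*$, which proves (a) and (b) for $f_m$.

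Conditional on exit, the position in the gap is nearly uniform, again by Eq. (7). Two steps later, the coordinate $\Psi_m^{-1}(x)$ has density at least $\mathrm{const}/\Delta$ on $[-c_1\Delta/2,0]$. This interval contains a copy $\Lambda_m^{-i}J$ of comparable length, with $i=O(\ln(1/\Delta))$. This proves (c) for $f_m$.

For fixed $\Delta$, finite-time probabilities for $\Pi$ converge to those for $f_m$. This transfers (a) and (c) to the model. For (b), the theorems of Singer and Mañé [11] show that $f_m$ is uniformly expanding on its surviving set, because the critical point escapes. Thus $\Pi$ maps each nearly horizontal curve crossing $\mathcal R$ over two such curves. The distortion of all iterates is bounded by a constant $C(\Delta)$ independent of $j$ and $\sigma$.

Choose a large block length $n_0$ with $n_0^{-1}\ln C(\Delta)\ll\eta\sqrt\Delta$. On every such curve, the fraction surviving $n_0$ steps is close to the fraction for $f_m$. Multiplying over successive blocks gives (b). ∎

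The tail of $N$ is therefore lighter than that of any log-normal law. This concerns one episode of bounded chaos from a random initial state, which differs from the stationary interevent distribution fitted in Ref. [4].

## VI. Predictability of extreme events

**Theorem 4.** *Fix a neighborhood of any return value; these values include $m_c$ and a sequence decreasing to $m_c$. For every large $j$, there are arbitrarily small $\sigma$, a value $m$ in the neighborhood, and an integer $n_0$ with the following property. For every sequence of integers $n_i\ge n_0$, $i\in\mathbb Z$, some solution of Eq. (1) has exactly $n_i$ small oscillations between its $i$th and $(i+1)$th extreme events. The property persists under small changes of all parameters.*

*Proof.* The left branch of the unstable manifold of $O$ contains a nearly horizontal arc crossing $x=-0.1$. Let $\mathbf x(\sigma,m)$ be the crossing point. It undergoes an extreme event and returns at $\Pi(\mathbf x)\approx(m,0)$.

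Let $\Theta(\sigma,m)$ be a continuous determination of the angle between the returned arc and the $x$ axis. The last part of Appendix C shows that $|\Theta|\to\infty$ as $\sigma\to0$, uniformly in $m$.

Let $d(\sigma,m)$ be the signed horizontal distance from $\Pi^{l+1}(\mathbf x)$ to the local stable manifold of $O$. It is uniformly close to $f_m^l(m)-p(m)$. It therefore has opposite signs at two fixed values $m_1,m_2$ on either side of the return value.

Given a small $\sigma_0$, choose an integer $n$ and $\sigma_1<\sigma_0$ so that $\Theta-n\pi$ has opposite signs on the edges $\sigma=\sigma_0$ and $\sigma=\sigma_1$. By the Poincaré–Miranda theorem, $d$ and $\Theta-n\pi$ have a common zero in $[\sigma_1,\sigma_0]\times[m_1,m_2]$.

At this zero the returned arc is horizontal. It stays nearly horizontal for $l$ more steps, since $(f_m^l)'\ne0$, and then meets the nearly vertical stable manifold. So $O$ has a transverse homoclinic orbit containing exactly one extreme event. The orbits near a transverse homoclinic orbit realize all sequences of sufficiently long stays near the saddle [16]. Transversality is an open condition. ∎

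On this invariant set, the entire history of the counts $n_i$ places no restriction on the next count beyond $n_i\ge n_0$.

## VII. Effect of the slow timescale

Reference [4] observed that $r$ affects the onset of extreme events. In the present regime its role is explicit. For fixed $j$, a small oscillation has amplitude $O(r^{2/3})$ and lasts a time of order $r^{-1/3}$. An extreme event has amplitude of order one. Its warm phase lasts

$$
\frac{1+o(1)}r\,\ln\frac{z_*-k_*}{z_{out}-k_*},
$$

with $z_*$ and $k_*$ from Appendix A and $z_{out}$ from Eq. (C1). The ratio of the two amplitudes thus grows at least as fast as $r^{-2/3}$.

## VIII. Conclusion

We have derived an explicit return map from the Jin–Timmermann equations. It yields proofs of bounded chaos, its coexistence with recurrent extreme events, and a crisis at which the PD and PA cascades meet. It also yields the exponential lifetime law and arbitrary sequences of long interevent intervals.

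The results hold near $(r,\epsilon,H)=(0,0.022,118\text{ m})$, in windows of $\epsilon$ that are exponentially narrow in $1/\nu_j$. The crisis is crossed there as $\epsilon$ decreases. The simulated crisis of Ref. [4], at $r=1/400$ day$^{-1}$ and $H=100$ m, is crossed as $\epsilon$ increases, and our proofs do not cover it. We have also not analyzed the thin layer of long canards near $x=0$. A stationary law for the interevent intervals would require control of that layer.

## Appendix A: Bogdanov–Takens point and scaling

Write $w=X-z$. The conditions $P=P_q=F=0$ are equivalent to

$$
\gamma=\frac{a^2}{2X^2},\qquad G(w)=X+\frac{3a}2+\frac{a^2}{2X},\qquad G'(w)=1+\frac aX+\frac{a^2}{2X^2}.
$$

Since $G'=G(2-G/c)$, the last condition is a single equation for $X$. Its two sides equal $1.212$ and $1.202$ at $X=3.15$, and $1.198$ and $1.202$ at $X=3.16$. Hence there is a root $X_*\in(3.15,3.16)$, at which

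$$
\tanh w_*\in(0.70,0.71),\quad z_*\approx2.28,\quad \gamma_*\in(0.0170,0.0172),\quad k_*:=z_*-X_*/2\approx0.70 .
$$

There $G''\approx-1.7$, so

$$
P_{qq}=a^2-aX^2G''>0,\qquad P_z=aG'>0,\qquad F_q=-a-X^2G''>0 .
$$

The fold $P=P_q=0$ continues to nearby $\gamma$. Implicit differentiation along it gives

$$
\frac{dX}{d\gamma}=-\frac{1+2X/a+2(X+X^2/a)\tanh w}{2G'\tanh w+2\gamma/a}\approx-23,
$$

$$
\frac{dF}{d\gamma}=-\frac{2X}a\Big(X+2\gamma\frac{dX}{d\gamma}\Big)<0,\qquad
Z_1:=\frac{dZ}{d\gamma}=\frac{X+X^2/a}{G'}+\frac12\frac{dX}{d\gamma}\approx5.3 .
$$

Choose $\gamma_\sigma$ so that $F=\sigma$ at the fold, and choose $k$ so that $Z=0$ there. With all constants evaluated at the Bogdanov–Takens point, set

$$
\delta=\frac{2\nu\sigma^3}{X_*P_z},\qquad \gamma=\gamma_\sigma+\frac{X_*\sigma^2b}{2\nu P_{qq}Z_1}.
$$

Around the fold $(q_f,z_f)$ belonging to $\gamma$, put

$$
q=q_f-\frac{\sigma^2W}{P_{qq}},\qquad z=z_f-\frac{\sigma^4Y}{P_{qq}P_z},\qquad \tau=\sigma t .
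$$

With primes denoting $d/d\tau$, Eq. (3) becomes

$$
W''+\tilde FW'=\tilde P+O(\sigma|Y'|),\qquad \tilde F=F/\sigma,\quad\tilde P=P_{qq}P/\sigma^4 .\tag{A1}
$$

Taylor's theorem gives smooth convergence to Eq. (4) on compact sets.

We also need estimates in the outer region $K\le|W|\le\eta/\sigma^2$, $|Y|\le W^2$, where $K$ is large and $\eta$ is small. For $|b|\le\nu\le1$ and $\sigma\le\eta$, Taylor's theorem gives

$$
\begin{gathered}
\tilde P=\tfrac12W^2-Y+O(\eta W^2),\qquad \tilde P_W=W[1+O(\eta)],\\
\tilde F=1+O(\sigma)-\sigma W\left[F_q/P_{qq}+O(\eta)\right],\qquad Y'=\nu W[1+O(\eta+K^{-1})].
\end{gathered}\tag{A2}
$$

In addition, $\tilde P_Y$ and $\tilde P_{WW}$ are $O(1)$, while $\tilde P_{WY}=O(\sigma^2)$, $\tilde F_W=O(\sigma)$ and $\tilde F_Y=O(\sigma^3)$. The constants are independent of $\nu$ and $\sigma$.

## Appendix B: Small oscillations

Put $v=W'-\nu$, $u=W^2/2-Y-W'$ and $V=(v,u)$. Equation (4) is exactly equivalent to

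$$
W'=\nu+v,\qquad V'=M(W)V+b\,\mathbf e_2,\qquad M(W)=\begin{pmatrix}0&1\\W&-1\end{pmatrix},\tag{B1}
$$

where $\mathbf e_2=(0,1)$. We study the limit $\nu\to0$.

**Linear estimates.** The largest real part of an eigenvalue of $M(W)$ is $dL/dW$, where

$$
L(W)=-\tfrac12W+\tfrac23\left(W+\tfrac14\right)_+^{3/2}-\tfrac1{12}.
$$

The function $L$ is convex, with minimum $L(0)=0$. Put $s=\lambda^2+\lambda\approx1.353$, $\Omega=\sqrt{s-1/4}$ and $\chi=-\frac12+i\Omega$. Then $\lambda$ is an eigenvalue of $M(s)$, and $\chi$ is an eigenvalue of $M(-s)$. The identity $8\lambda^3-6\lambda+1=0$ says that

$$
L(s)=L(-s),
$$

so contraction and expansion balance between $-s$ and $s$.

The equation $\nu\,dV/dW=MV$ has solutions $\mathbf A$ and $\mathbf B$ whose first components $A,B$ are positive multiples of

$$
e^{-W/2\nu}\mathrm{Ai}\big(\nu^{-2/3}(W+\tfrac14)\big),\qquad e^{-W/2\nu}\mathrm{Bi}\big(\nu^{-2/3}(W+\tfrac14)\big).
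$$

Normalize them by $B(s)=1$ and $|\mathbf A(1)|=\theta:=e^{[L(1)-L(s)]/\nu}$. Then $|\mathbf B(1)|\asymp\theta$. For $-2\le\tilde W\le W\le2$, the Airy asymptotics [17] bound the propagator by

$$
\|\Phi(W,\tilde W)\|\le C\nu^{-1/3}e^{[L(W)-L(\tilde W)]/\nu}.\tag{B2}
$$

The factor $\nu^{-1/3}$ can be omitted when both endpoints stay away from $-1/4$.

Define the section $\Sigma$ and the scale of $b$ by

$$
W=1,\qquad V=-\tilde x\,\mathbf B(1)+y\,\mathbf A(1),\qquad b=\tilde b\,\nu^{1/2}e^{-L(s)/\nu},
$$

with $\tilde x,y,\tilde b$ bounded. The ratio $b/\theta$ is exponentially small. Below, $T$ is a large fixed time, and the constants in the $O$ terms do not depend on it.

**Step 1: departure.** Start on $\Sigma$ at $\tau_0=(1-s)/\nu$. Put

$$
w=W-s-\nu\tau=\int_{\tau_0}^\tau v,\qquad E=e^{[L(s+\nu\tau)-L(s)]/\nu}.
$$

Then $E(\tau_0)=\theta$ and $E'/E\ge0.6$. As long as $|V|=O(E)$, we have $w=O(E)$. Variation of constants with the forcing $(wv+b)\mathbf e_2$ then gives

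$$
V=-\tilde x\,\mathbf B(s+\nu\tau)+O(\theta)+E\cdot O(E+|b|/\theta).\tag{B3}
$$

For large $T$, this closes the bound $|V|=O(E)$ on $[\tau_0,-T]$.

The orbit therefore converges on bounded time intervals to the solution of

$$
W''+W'=\tfrac12(W^2-s^2)
$$

that leaves the saddle $W=s$ with $v\sim-\tilde xe^{\lambda\tau}$.

Suppose that $\tilde x>0$, and put $\ell=\lambda^{-1}\ln\tilde x$. The limit solution is a translate $W_1(\tau+\ell)$ of one fixed solution $W_1$. Its energy decreases, so it stays in the potential well and converges to the focus $-s$. Linearization at the focus gives

$$
W_1'(\tau)=\mathrm{Re}(C_0e^{\chi\tau})+O(e^{-\tau}),\qquad C_0\ne0 .
$$

**Step 2: landing point.** Let $W_0=s+\nu\tau$ for $\tau<0$ and $W_0=-s+\nu\tau$ for $\tau>0$, and put $w=W-W_0$. The continuous function $Q=Y+\nu-W_0^2/2$ satisfies

$$
Q=W_0w+\tfrac12w^2-u-v,\qquad Q'=\nu w-b,\qquad Q(\tau_0)=O(\theta).\tag{B4}
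$$

By Step 1, $Q(T)=O(\nu)$.

Let $\tau_1=(s-1)/\nu$, so that $|W_0|\ge1$ on $[T,\tau_1]$. As long as $|w|\le1$ and $\int_T^\tau|V|\le1$, Eq. (B4) gives $|w|\le C(|Q|+|V|)$. Gronwall's inequality then gives $Q=O(\nu)$, and hence $\int_T^\tau|w|=O(1)$. A second application, using Eq. (B2), gives $|V|\le Ce^{-\tau/2}$. For large $T$, the assumed bounds therefore hold up to $\tau_1$.

It follows that $w(\tau_1)=\nu\vartheta$ with $\vartheta$ bounded. Since $w'=v$, we have $w=\nu\vartheta+O(e^{-\tau/2})$ on $[T,\tau_1]$. Evaluate $Q(\tau_1)$ from each of the first two formulas in Eq. (B4). Dominated convergence gives

$$
-\vartheta=(s-1)\vartheta+\int_{-\infty}^{\infty}\left[W_1(\tau+\ell)+s\,\mathrm{sgn}\,\tau\right]d\tau+o(1).
$$

The integral has derivative $-2s$ with respect to $\ell$. Thus, for a constant $\vartheta_0$,

$$
\vartheta=2\ell+\vartheta_0+o(1).\tag{B5}
$$

**Step 3: return.** Put $\hat W=-s+\nu(\tau+\vartheta)$, so that $W-\hat W=\int_{\tau_1}^\tau v$. From $\tau_1$ until $\hat W=1$, Eq. (B2) and Gronwall's inequality give

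$$
|V|\le C\nu^{-2}e^{[L(\hat W)-L(s)]/\nu}
$$

as long as $|W-\hat W|\le\nu^2$. This bound is exponentially small, because $L(\pm1)<L(s)$. So $W-\hat W$ remains exponentially small, and the orbit returns to $\Sigma$ with

$$
V=\Phi(1,\hat W(T))V(T)+b\int\Phi(1,\hat W)\,\mathbf e_2\,d\tau+O(\theta e^{-T/2})+o(\theta).\tag{B6}
$$

The $O$ term is the contribution of $(W-\hat W)v=O(e^{-\tau})$ on $[T,\tau_1]$, where $\|\Phi(1,\hat W)\|\le C\theta e^{\tau/2}$.

Let $\mathbf Z$ be the linear solution formed from $\mathrm{Bi}-i\,\mathrm{Ai}$, normalized to have first component $1$ at $-s$. The Airy asymptotics and the balance $L(s)=L(-s)$ give

$$
\mathbf Z(-s+\nu\tau)\to e^{\chi\tau}(1,\chi),\qquad
\mathbf Z(1)=\Big(\frac{4s-1}{4s+1}\Big)^{1/4}e^{i[2\Omega^3/(3\nu)+\pi/4]}\,\mathbf B(1)+o(\theta).
$$

Up to the errors already shown, the first term of Eq. (B6) is $\mathrm{Re}[C_0e^{\chi(\ell-\vartheta)}\mathbf Z(1)]$. By Eq. (B5), its dependence on $\tilde x$ is through $e^{-\chi\ell}=\tilde x^{\rho-i\omega}$.

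For the second term, use

$$
\Phi(1,W)\mathbf e_2=\frac{A(W)\mathbf B(1)-B(W)\mathbf A(1)}{\det(\mathbf A,\mathbf B)(W)} .
$$

The $\mathbf A(1)$ part contributes $O(\nu^{-2}b)=o(\theta)$. Laplace's method at $W=0$ shows that the coefficient of $\mathbf B(1)$ tends to $C_2\tilde b$, where $C_2=\sqrt{2\pi}\,(4s+1)^{-1/4}$.

Letting $\nu\to0$ and then $T\to\infty$, we obtain the return map

$$
\tilde x\mapsto-C_2\tilde b+\mathrm{Re}\left[C_1e^{2i\Omega^3/(3\nu)}\tilde x^{\rho-i\omega}\right]+o(1),\qquad y\mapsto o(1),\tag{B7}
$$

with a constant $C_1\neq0$.

**Step 4: derivatives and normalization.** The bounds in Steps 1–3 also hold for $(\tilde x,y,\tilde b)$ in a small complex neighborhood of a real compact set with $\tilde x>0$. Indeed, $W_1$ extends analytically to a strip, with the same asymptotics. A bounded complex $\vartheta$ shifts the arguments in Eq. (B2) by $O(\nu)$, which changes only its constant. The return maps are therefore holomorphic and uniformly bounded on that neighborhood. By Vitali's theorem, the errors in Eq. (B7) tend to zero with all derivatives.

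Since $\rho\ne1$, we can choose a constant $N_0>0$ and a sequence $\nu_j\to0$ such that

$$
C_1e^{2i\Omega^3/(3\nu_j)}N_0^{\rho-1-i\omega}=D(1-i\rho/\omega).
$$

With $x=\tilde x/N_0$ and $m=-C_2\tilde b/N_0$, the limit is Eq. (5). For fixed $j$, the return is transverse and takes bounded $\tau$-time. The return map of the model therefore converges smoothly to that of Eq. (4) as $\sigma\to0$. Along the return, $X$ and $U$ stay within $O(\sigma^2)=O(r^{2/3})$ of the equilibrium. This proves Theorem 1(a). ∎

## Appendix C: Large excursions

Let $x<0$. We follow the orbit through five stages.

**Leaving the fold.** The limit solution of Step 1 now increases to infinity, with $W'\sim W^{3/2}/\sqrt3$. Equation (B3) gives $v\ge-C\theta$, so $W'>0$ from $\Sigma$ onward. The orbit of the model thus reaches $W=K$ inside the region

$$
W'\ge W^{3/2}/4,\qquad |Y|\le W .
$$

On the first boundary, Eqs. (A1) and (A2) give $W''=W^2[\frac12+O(K^{-1/2}+\eta^{1/2})]$. This exceeds $(W^{3/2}/4)'=3W^2/32$. On the second boundary, $|Y'|\le2W<W'$. The orbit therefore stays in the region until $W=\eta/\sigma^2$. At that point $X$ is a fixed distance below $X_*$, $z=z_*+o(1)$, and $\dot q$ is bounded above by a negative constant.

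**Warming.** We claim that $P(X,z_*)>0$ on $[0,X_*)$. On $[z_*,X_*]$, $P$ is strictly convex in $X$ and has a double zero at $X_*$. On $[0,z_*]$, the convex function $G(X-z_*)$ is below $a+X$ at both endpoints, and hence throughout. This proves the claim.

With $z$ frozen, Eq. (3) gives $\ddot q=-P<0$ whenever $\dot q=0$. So $X$ keeps decreasing, and $(X,U)$ tends to the stable node $(0,0)$. By continuous dependence, the model reaches any small fixed level $X=X_0$.

**Warm phase.** While $X\le X_0$, the variable $U$ relaxes to $O(X_0^2)$. After that,

$$
\dot q=G(-z)-a+O(X_0),\qquad \dot z=\delta\,[k-z+O(X_0)].
$$

The function $G(-z)-a$ changes sign once, at $z_T\approx0.988\in(k_*,z_*)$. Integrate $dq/dz$, and let $\sigma\to0$ and then $X_0\to0$. The orbit leaves $X\le X_0$ at $z=z_{out}+o(1)$, where $z_{out}\in(k_*,z_T)$ is the unique solution of

$$
\int_{z_{out}}^{z_*}\frac{G(-z)-a}{z-k_*}\,dz=0 .\tag{C1}
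$$

The solution exists because the integral diverges at $k_*$. This also proves that $\max T_2\to T_r$, and it gives the duration stated in Sec. VII.

**Recovery.** At $z=z_T$, the function $-P/a$ vanishes at $X=0$. Its slope there is $a(2-a/c)-1-\gamma_*>1.024-1.018>0$. It is convex and then concave, and it is positive at $X=3$. Since $P_z>0$, it follows that $P<0$ on $[0,3]$ at $z=z_{out}$. The frozen orbit therefore rises monotonically to $X=3$.

It cannot cross back, because $g>1.06$ there while $U<0.68$. In $X\ge3$ we have $g_X<0$ and hence $F>0$. The energy of Eq. (3) decreases, and the orbit converges to the unique zero $\bar X(z)$ of $P$ in that region.

This zero continues for all $z\in[k_*,z_*)$, with $\bar X>X_*$ and $P_q>0$. The reason is that $P(X_*,z)<0$ and $P$ is convex for $X\ge X_*$. Along the branch,

$$
G'(\bar X-z)\le G'(\bar X-z_*)<1+\gamma_*+a/\bar X .
$$

The last two expressions agree at $X_*$, and their logarithmic derivatives are below $-1.4$ and above $-1/3$, respectively. Thus $F>0$ and the branch is attracting. Also $Z>k_*-z_*+X_*/2=0$ on it. By Fenichel's theorem [18], the orbit follows the branch at distance $O(\delta)$ until $W\approx-\eta/\sigma^2$.

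**Return to the fold.** Let $-S(Y)$ be the negative zero of $\tilde P$, and put $\xi=W+S$. On that branch, set $\Gamma=\tilde F$ and $\varpi^2=-\tilde P_W$. For $K\le S\le\eta/\sigma^2$ and $|\xi|\le S/4$, the estimates of Appendix A give

$$
\varpi^2\asymp S,\quad \tfrac12\le\Gamma\le\varpi,\quad -S'\asymp\nu,\quad(\varpi^2)'=O(1),\quad\Gamma'=O(\sigma),
$$

$$
\xi'=W'+O(1),\qquad W''=-\Gamma W'-\varpi^2\xi+O(\xi^2+\sigma|\xi W'|+\sigma S).
$$

Since $\sigma\sqrt S\le1$, the positive form $E_1=W'^2+\Gamma\xi W'+\varpi^2\xi^2$ satisfies

$$
E_1'\le-\tfrac12E_1+C\left(\sqrt{SE_1}+E_1^{3/2}/S+E_1/S\right).
$$

For large $K$, the inequality $E_1\le16C^2S$ is therefore preserved. It holds initially by the $O(\delta)$ estimate. Hence $\xi=O(1)$ and $W'=O(\sqrt S)$ down to $S=K$.

Take the arrival at $S=K$ as time zero and let $\sigma\to0$. Every subsequential limit solves Eq. (B1) on $(-\infty,0]$. It satisfies $|W'|\le C|W|^{1/2}$, and $V$ grows at most polynomially in $|\tau|$. The form $E_2=u^2+uv-Wv^2$ obeys

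$$
E_2'=-E_2-W'v^2+b(2u+v)\le-\tfrac12E_2+C|b|\sqrt{E_2}.
$$

Integrating from $-\infty$ gives $|V|\le C|b|$. Then $W'\approx\nu$, so the same inequality continues to hold up to $W=-1$. Step 3 of Appendix B now applies, with the first term of Eq. (B6) replaced by $\Phi(1,-1)V=o(\theta)$. The orbit returns at $(m,0)+o(1)$. All estimates are uniform on compact sets of initial data, which proves Theorem 1(b). ∎

**Rotation of the returned arc.** Fix $j$ and a small $X_0$. Consider families of linear isomorphisms of the plane that depend continuously on $(\sigma,m)$. Call such a family *tame* if the image of a fixed direction has a bounded continuous angle. A linear isomorphism changes a difference of lifted angles by less than $\pi$. So the choice of direction is immaterial, and compositions of tame families are tame.

A family is tame if it sends one fixed direction into a fixed proper cone. It is also tame if it is generated by a linear system with bounded coefficients over a bounded time.

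We factor $D\Pi$ along the excursion, using sections of constant $q$ or constant $z$. Each change between these sections fixes the $U$ direction, and so is tame. The change to the coordinates $(x,y)$ sends the $U$ direction to a fixed direction, and is tame as well.

1. From $\Sigma$ down to $X=X_0$, we have $\dot q<0$. Initially $Z<0$ and $\dot U=a\dot q+P<0$. These signs persist, because $\dot Z=-\delta Z+X\dot q/2$ and $\ddot U=-a\dot U+2\gamma X^2\dot q$. With $-q$ as independent variable, the variational system for $(U,z)$ has off-diagonal entries $-G'\dot U/\dot q^2>0$ and $-\delta Z/\dot q^2>0$. It preserves the positive quadrant, so this factor is tame.

2. Variations $(\hat q,\hat U)$ at constant $z$ satisfy

$$
\frac{d\hat q}{dt}=\Big(Xg_X-\frac{X\dot q}{2Z}\Big)\hat q-\hat U,\qquad
\frac{d\hat U}{dt}=\Big(2\gamma X^2-\frac{X\dot U}{2Z}\Big)\hat q-a\hat U .\tag{C2}
$$

In the warm phase, $Z$ is bounded away from zero and both coefficients in parentheses are $O(X_0)$. The cone $|\hat U|\le a|\hat q|/2$ is invariant, so this factor is tame.

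3. The rise from $X_0$ to $3$ is a regular passage of bounded length, with $q$ as independent variable. The same holds in scaled variables for the final passage from $S=K$ to $\Sigma$, where $W'\approx\nu$. Both factors are tame.

4. Between $X=3$ and $S=K$ we have $Z>0$, so Eq. (C2) applies. Its solutions cross $\hat q=0$ in only one sense of rotation, so their angle never retreats by more than $\pi$. Near the fold, $P_q\asymp\bar X-X_*$ and $F=O(\bar X-X_*)$. Hence $F^2<4P_q$ on a fixed compact segment of the branch, which therefore consists of foci. On this segment the angular velocity in Eq. (C2) is bounded away from zero, and the orbit spends a time of order $1/\delta$ there.

The angle produced by the fourth factor diverges as $\sigma\to0$, and all the other factors are tame. Thus $|\Theta|\to\infty$ uniformly in $m$, as required in Theorem 4. ∎
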